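\documentclass[reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amssymb}
\usepackage{mathtools}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathfrak{P}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Fourth powers in arithmetic progression]{The sum of fourth powers in arithmetic progression, without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of van Langen's theorem that $(x-y)^4+x^4+(x+y)^4$ is never a perfect power for coprime integers $x$ and $y$. It uses one Frey $\Q$-curve and Hecke matrices of size at most $6$.
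\end{abstract}

\maketitle

\section{Introduction}

The equation
\[
(x-y)^k+x^k+(x+y)^k=z^l
\]
asks when three like powers in arithmetic progression add up to a perfect power. For $y=1$ it was solved by Zhang \cite{Zhang} when $k\le4$ and by Bennett, Patel and Siksek \cite{BPS} when $k=5,6$. For $k=4$ Zhang \cite{Zhang2} went on to treat certain families of $y$, and van Langen \cite{vL} obtained the complete result.

\begin{theorem}[van Langen]\label{thm:main}
Let $l>1$ be an integer. There are no integers $x,y,z$ with $\gcd(x,y)=1$ and
\begin{equation}\label{eq:main}
(x-y)^4+x^4+(x+y)^4=z^l.
\end{equation}
\end{theorem}

The proof in \cite{vL} is the only one we know of, and it relies on extensive machine computation. Two Frey curves are twisted by an element found in a field of degree $16$, and their conductors are computed over a field of degree $8$. Irreducibility is deduced from results on rational points of modular curves. Then newspaces of dimensions $192$, $384$ and $752$ are computed, the last in about five days, and pairs of newforms are sieved at the primes below $50$. The exponents $3$ and $5$ need Mordell--Weil groups of Jacobians of curves of genus $2$ and $4$.

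Here we prove Theorem~\ref{thm:main} without any of these steps. We keep one of the two curves, together with the theorems of Ribet and of Khare and Wintenberger. We only use the \emph{projective} Galois representation of the curve, so no explicit twist is needed, and irreducibility is visible locally. We then determine the local components of the resulting newform, and not just its level. After the Jacquet--Langlands transfer to Hamilton's quaternions, which is the one additional tool, these components confine the newform to a space of dimension $4$ or $6$. The Hecke operators at $5$ and $7$ finish the proof. All calculations were done by hand and the matrices are displayed below.

Several ideas are borrowed. The Frey curve is a quadratic twist of the curve $E_1$ of \cite{vL}, where it is credited to Dahmen. Factoring first in a quartic field and then in $\Q(\sqrt{30})$ is how \cite{vL} begins the case $l=5$. The use of inertia to discard newforms goes back to Kraus \cite{Kraus}, and quartics attached to the $3$-torsion of $\Q$-curves of degree $2$ were studied by Fern\'andez, Lario and Rio \cite{FLR}. Quaternionic forms with prescribed local types are used by Weinstein \cite{Weinstein}, and our model for them is close to that of Demb\'el\'e \cite{Dembele}. No result of \cite{vL} is assumed.

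Section~\ref{sec:pre} fixes notation and Section~\ref{sec:small} settles $l=2,3,5$ by descent and congruences. Section~\ref{sec:frey} studies the Frey curve, Section~\ref{sec:Q} attaches a newform to it, and Section~\ref{sec:elim} shows that this newform cannot exist.

\section{Preliminaries}\label{sec:pre}

We may assume that $l$ is prime. From now on $(a,b,c)$ is a solution of \eqref{eq:main} with $\gcd(a,b)=1$. With $m=a^2+2b^2$ and $n=3a^2+b^2$ we have
\begin{equation}\label{eq:forms}
c^l=3a^4+12a^2b^2+2b^4=3m^2-10b^4=2n^2-15a^4.
\end{equation}

\begin{lemma}\label{lem:basic}
The integer $a$ is odd, $3\nmid b$, $\gcd(n,15)=1$, $\gcd(c,30ab)=1$ and $|c|>1$.
\end{lemma}
\begin{proof}
If $2\mid a$ then $c^l\equiv2\pmod4$, and if $3\mid b$ then $c^l\equiv3\pmod9$. Both are impossible. As $-3$ is not a square modulo $5$ we have $5\nmid n$. The rest follows from \eqref{eq:forms}.
\end{proof}

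We write $K=\Q(\sqrt{30})$. This field has class number $2$ and fundamental unit $11+2\sqrt{30}$.

\section{Cases for small $l$}\label{sec:small}

\subsection{Case $l=2$}
Here \eqref{eq:forms} gives $c^2\equiv2b^4\equiv2\pmod3$, which is impossible.

\subsection{Cases $l=3$ and $l=5$}
Let $M=\Q(\vartheta)$ with $\vartheta^2=-6-\sqrt6$. This is a quartic CM field whose only roots of unity are $\pm1$.

\begin{lemma}\label{lem:class}
The class number of $M$ is a power of $2$.
\end{lemma}
\begin{proof}
The minimal polynomial $X^4+12X^2+30$ has discriminant $276480$, so the Minkowski bound is below $80$. We work in the class group modulo its $2$-part. Since $\Z[\sqrt6]$ is a principal ideal domain, complex conjugate primes have inverse classes, and only primes split in $M/\Q(\sqrt6)$ matter.

The primes of $\Q(\sqrt6)$ above $2$ and $3$, and one of those above $5$, ramify in $M$. At the other prime above $5$ and at the primes above $19$, $29$ and $71$, the element $-6-\sqrt6$ reduces to the non-squares $3$; $8,-1$; $15,2$; and $-25,13$. The remaining primes of norm below $80$ are $(7)$ and the primes above $p=23,43,47,53,67,73$. For these $p$ the norm $30$ of $-6-\sqrt6$ is a non-square, so exactly one prime above $p$ splits. This leaves seven conjugate pairs. They are trivial because the elements
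\begin{gather*}
3+\sqrt6+\vartheta,\quad \sqrt6+\vartheta,\quad 1+\vartheta,\quad 2+\vartheta,\\
2+\sqrt6+\vartheta,\quad 3-\sqrt6+(2-\sqrt6)\vartheta,\quad 3+\vartheta
\end{gather*}
have norms $3\cdot7^2$, $6\cdot23$, $43$, $2\cdot47$, $2\cdot53$, $3\cdot67$ and $3\cdot73$.
\end{proof}

\begin{lemma}\label{lem:lab}
If $l\in\{3,5\}$, then $l\mid ab$.
\end{lemma}
\begin{proof}
The element $\Theta=3a^2-\sqrt6\,b^2+\sqrt6\,\vartheta ab$ satisfies $\Theta\bar\Theta=3c^l$. By Lemma~\ref{lem:basic} it is coprime to $\bar\Theta$ outside the unique prime above $3$. So $\Theta/\bar\Theta$ generates the $l$-th power of an ideal, and Lemma~\ref{lem:class} gives $\Theta/\bar\Theta=u\gamma^l$ for a unit $u$. Dividing by the conjugate equation and using $u/\bar u=\pm1$, we see that $(\Theta/\bar\Theta)^2$ is an $l$-th power. Hence so is $\Theta/\bar\Theta$.

At the prime $\mathfrak p=(l,\vartheta)$ the element $\Theta/\bar\Theta-1=2\sqrt6\,\vartheta ab/\bar\Theta$ has valuation $1+\ord_{\mathfrak p}(ab)$. An $l$-th power that is $1$ modulo $\mathfrak p$ is also $1$ modulo $\mathfrak p^2$, so $l\mid ab$.
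\end{proof}

Suppose first that $l\mid a$. By \eqref{eq:forms} we have $(2n+a^2\sqrt{30})=\mathfrak q\mathfrak a^l$, where $\mathfrak q$ is the prime of $K$ above $2$. The ideal $\mathfrak q\mathfrak a$ is principal since its $l$-th power is, say $\mathfrak q\mathfrak a=(2s+t\sqrt{30})$. For a suitable generator we get
\[
n\sqrt2+a^2\sqrt{15}=(11+2\sqrt{30})^r(s\sqrt2+t\sqrt{15})^l,\qquad 0\le r<l,
\]
and $c=2s^2-15t^2$. Lemma~\ref{lem:basic} shows that $t$ is odd, $l\nmid s$ and $\gcd(s,t)=1$. Write the last factor as $s'\sqrt2+t'\sqrt{15}$. Then $l\mid t'$ and $l\nmid s'$, and $a^2\equiv4r\cdot11^{r-1}s'\pmod l$. Therefore $r=0$, which means that
\[
a^2=3t(2s^2+5t^2)\quad(l=3),\qquad a^2=5t(4s^4+60s^2t^2+45t^4)\quad(l=5).
\]
In each case the factor in brackets is positive and prime to $lt$, so it is a square. But it is $5$ or $7$ modulo $8$.

Since $3\nmid b$, the only other possibility is $l=5$ and $5\mid b$. The same argument, applied to $3m+b^2\sqrt{30}$, gives $m\sqrt3+b^2\sqrt{10}=(s\sqrt3+t\sqrt{10})^5$ with $3\nmid t$, $5\nmid s$ and $\gcd(s,t)=1$. Then
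\[
b^2=5t(9s^4+60s^2t^2+20t^4),
\]
and the factor in brackets is a square congruent to $2$ modulo $3$. This settles $l=3$ and $l=5$.

\section{The Frey curve}\label{sec:frey}

From now on $l\ge7$. Put $B=2a^2+4n/\sqrt{30}$ and
\[
E:\ y^2=x^3+4ax^2+Bx.
\]
A prime $'$ denotes conjugation in $K$. We have
\[
B+B'=4a^2,\quad BB'=-\tfrac4{15}c^l,\quad \Delta=64B^2B',\quad c_4=16(B+4B').
\]
By Lemma~\ref{lem:basic}, $E$ is semistable at each prime not dividing $30$, and there the valuation of $\Delta$ is a multiple of $l$. The reduction is multiplicative at the primes dividing $c$, so $E$ has no complex multiplication.

The formula $x\mapsto-\frac12(x+4a+B/x)$ defines, up to sign, a $2$-isogeny $E\to E'$. The conjugate formula defines its dual $\phi:E'\to E$. For $\sigma\in G_\Q$ let $\phi_\sigma=1$ if $\sigma\in G_K$ and $\phi_\sigma=\phi$ otherwise. For every odd prime $p$ the action of $\phi_\sigma\circ\sigma$ on the Tate module gives a homomorphism
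\[
\varrho_p:G_\Q\to\PGL_2(\Z_p).
\]
We write $\bar\varrho_p$ for its reduction modulo $p$.

\begin{lemma}\label{lem:tame}
The inertia groups at $3$ and $5$ have cyclic image of order $4$ under $\varrho_l$. If $\sigma$ is a Frobenius element at $5$ fixing the fifth roots of unity, then the eigenvalues of $\varrho_l(\sigma)$ have ratio $(\pm3\pm4\sqrt{-1})/5$.
\end{lemma}
\begin{proof}
At the primes of $K$ above $3$ and $5$ the valuation of $B$ is $-1$. After adjoining a fourth root of $\sqrt{30}$ the curve therefore acquires good reduction of the form $y^2=x^3+ux$. Inertia in $G_K$ acts through an automorphism of order $4$ of this curve, which has projective order $2$. As tame inertia is procyclic and $K/\Q$ is ramified, the first claim follows.

The element $\sigma$ lies in $G_K$ because $\sqrt6\in\Q_5$. It acts as an endomorphism of degree $5$ of the reduced curve, that is, as a Gaussian integer of norm $5$.
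\end{proof}

\begin{lemma}\label{lem:two}
If $b$ is odd, the extension of $\Q_2$ cut out by $\bar\varrho_3$ is $\Q_2(\sqrt5,\sqrt{-2})$. If $b$ is even, it is dihedral of degree $8$ and cyclic over $\Q_2(\sqrt2)$.
\end{lemma}
\begin{proof}
Let $x$ be the abscissa of a point of order $3$ on $E$ and $\tilde x$ that of its image on $E'$. Put $h=x+\tilde x+2a=\frac12(x-B/x)$. The duplication formula gives $h^2=x^2+4ax+B=-2x\tilde x$. Since $\phi$ maps $\tilde x$ back to $x$, we have both $B=x(x-2h)$ and $B'=\tilde x(\tilde x-2h)$. Multiplying these shows that $-h/(2a)$ is a root of
\[
R(X)=3X^4-4X^3+q,\qquad q=-\frac{c^l}{15a^4}=1-\frac{2n^2}{15a^4}.
\]
Moreover $h$ determines $x$, because $(2h+4a)x=h^2-2B$ and $R(1)\ne0$. As $h$ is unchanged by the isogenies, $\bar\varrho_3$ permutes the four subgroups of order $3$ in the same way as $G_\Q$ permutes the roots of $R$. So $\bar\varrho_3$ cuts out the splitting field of $R$. The discriminant $2^83^3q^2(q-1)$ of $R$ is $-10$ times a square.

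If $b$ is odd then $n\equiv4\pmod8$, and $R(1+4Y)/32\equiv3Y^2+1\pmod8$. By Hensel's lemma $R$ has a quadratic factor with splitting field $\Q_2(\sqrt5)$. The discriminant shows that the other factor has splitting field $\Q_2(\sqrt{-2})$.

If $b$ is even then $q\equiv3\pmod8$, and $R(1+Y)=3Y^4+8Y^3+6Y^2+q-1$ is Eisenstein. A root $Y$ satisfies $3(Y^2+1)^2=4-q-8Y^3\equiv1\pmod8$, so $\Q_2(Y)$ contains $\sqrt3$. The discriminant is neither a square nor $3$ times a square in $\Q_2$. Hence the Galois group is dihedral of order $8$, and its cyclic subgroup of order $4$ fixes $\Q_2(\sqrt{-30})=\Q_2(\sqrt2)$.
\end{proof}

\section{$\Q$-curves}\label{sec:Q}

\subsection{Modularity}
We use the following results.
\begin{enumerate}
\item[(M1)] A $\Q$-curve without complex multiplication is modular (\cite[Theorems 4.4 and 6.1]{Ribet} together with \cite{KW}; see also \cite[\S2]{ES}). For $E$ this gives a newform $f$ of weight $2$ and a locally constant map $\beta:G_\Q\to\overline\Q{}^*$ such that the Galois representations of $f$ are $\sigma\mapsto\beta(\sigma)^{-1}\phi_\sigma\circ\sigma$.
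\item[(M2)] An odd irreducible representation $G_\Q\to\GL_2(\overline\F_l)$ arises from a newform of the weight and level prescribed by Serre \cite{Serre,KW}.
\item[(M3)] For $\lambda\nmid p$, the restriction to $G_{\Q_p}$ of the $\lambda$-adic representation of a newform corresponds, under the local Langlands correspondence, to the local component $\pi_p$ of the newform \cite{Carayol}.
\end{enumerate}
For the standard properties of the local correspondence we refer to \cite{BH}.

\subsection{Level lowering}
Let $\psi$ be the character of $\Q_2^*$ given by the Hilbert symbol $(-2,\cdot)_2$ if $b$ is odd and by $(2,\cdot)_2$ if $b$ is even.

\begin{theorem}\label{thm:newform}
There are a newform $g$ of weight $2$ and a prime $\lambda\mid l$ of $\overline\Q$ with the following properties.
\begin{enumerate}
\item The level is $2^r\cdot3^2\cdot5$ and the character is $\varepsilon_2\,(\frac{\cdot}{3})\,\chi$, where $\chi$ has conductor $5$ and order $4$. If $b$ is odd then $r=6$ and $\varepsilon_2(5)=-1$. If $b$ is even then $r=9$ and $\varepsilon_2=1$. In both cases $\varepsilon_2$ is an even character modulo $8$.
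\item The component $\pi_2$ is supercuspidal and $\pi_2\otimes\psi\cong\pi_2$. The restriction of $\pi_3$ to $\GL_2(\Z_3)$ contains a faithful two-dimensional representation of $\GL_2(\F_3)$.
\item Put $I=\chi(2)$ and choose $\zeta$ with $\zeta^2=I$. Modulo $\lambda$ the Hecke eigenvalues of $g$ satisfy
\begin{gather}
a_5^2\equiv\pm3\pm4I,\label{eq:a5}\\
\zeta^{-1}a_7\equiv0,\ \pm2,\ \pm4\ \text{or}\ \pm8\qquad\text{if }l\ne7.\label{eq:a7}
\end{gather}
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:two} the group $\bar\varrho_3(G_{\Q_2})$ is a non-cyclic $2$-group. So the $3$-adic representation of $f$ is irreducible on $G_{\Q_2}$, and its projective image there is finite. The kernel of $\PGL_2(\Z_3)\to\PGL_2(\F_3)$ is torsion-free, so Lemma~\ref{lem:two} holds for $\varrho_3$. By (M3) it holds for $\varrho_l$, and then also for $\bar\varrho_l$. In particular the mod $l$ representation $\bar\rho$ of $f$ is irreducible.

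For $p\nmid30$ the curve is semistable, so inertia at $p$ acts in the $3$-adic representation by $\beta^{-1}$ times unipotent matrices. The character $\beta$ of this inertia group is thus invariant under Frobenius and comes from a Dirichlet character. After twisting $f$ we may assume it is trivial for all $p\nmid30$. Since $l$ divides the valuations of $\Delta$, the Tate curve shows that $\bar\rho$ is unramified outside $30l$ and has Serre weight $2$ \cite[\S2.9]{Serre}. By (M2) it arises from a newform $g$ of weight $2$ whose level has no prime factor above $5$. We will twist $g$ at $2$, $3$ and $5$, which does not affect the projective representation.

For $p\le5$ the component $\pi_p$ of $g$ is not special, because the image of inertia under $\bar\varrho_l$ has even order. So the projective image of inertia for $g$ is finite, and the primes dividing its order divide $p(p^2-1)$. As $l\ge7$, reduction modulo $\lambda$ is injective on it. The same holds for the whole projective image of $G_{\Q_2}$, which is dihedral, $A_4$ or $S_4$ and so contains inertia with index at most $3$.

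At $5$ Frobenius commutes with the projective inertia group of order $4$, and at $3$ it inverts it. Hence, after twisting, $\pi_5$ is a principal series of conductor $5$ with quartic character $\chi$. Likewise $\pi_3$ is the supercuspidal representation of conductor $9$ attached to a character of order $8$ of $\F_9^*$. The corresponding cuspidal representation of $\GL_2(\F_3)$ is faithful of dimension $2$. The $3$-part and the $5$-part of the character of $g$ are both odd, so its $2$-part $\varepsilon_2$ is even.

At $2$ the representation is induced from a character $\theta$ of $\mathcal K^*$, where $\mathcal K=\Q_2(\sqrt5)$ if $b$ is odd and $\mathcal K=\Q_2(\sqrt2)$ if $b$ is even. Lemma~\ref{lem:two} gives $\pi_2\otimes\psi\cong\pi_2$. By twisting we can replace $\theta$, on the units, by any character that agrees with it on the elements $x/\bar x$ of norm one.

If $b$ is odd, then $\theta(x/\bar x)=\psi(x\bar x)$ is a character of $x$ of conductor $8$. As $\mathcal K$ is unramified we can take $\theta$ of conductor $8$, and then $r=6$. Writing $5=x\bar x$ with $x\equiv1\pmod4$ gives $\varepsilon_2(5)=\theta(x\bar x)=\theta(x/\bar x)=-1$.

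If $b$ is even, the elements of norm one are topologically generated by $-1$ and $u=-3-2\sqrt2$, so $\theta(u)$ has order $4$. The elements $u-1$, $u^2-1$ and $u^4-1$ have valuations $3$, $5$ and $7$. So we can take $\theta$ of conductor $(\sqrt2)^6=(8)$, and then $r=6+3$. Now $\varepsilon_2$ is trivial or $(\frac2\cdot)$. In the second case a twist of conductor $16$ makes it trivial without changing the conductor of $\theta$.

It remains to prove (3). For $\sigma$ as in Lemma~\ref{lem:tame}, the eigenvalues in the representation of $g$ are $a_5$ and $\pm5/a_5$. This gives \eqref{eq:a5}. The prime $7$ splits in $K$ and $E$ has a point of order $2$. So for $l\ne7$ the trace of Frobenius on $E[l]$ is $0$, $\pm2$ or $\pm4$ if the reduction is good and $\pm8$ otherwise. The character of $g$ takes the value $I$ at $7$, and comparing $\mathrm{trace}^2/\det$ gives \eqref{eq:a7}.
\end{proof}

\section{Newform elimination}\label{sec:elim}

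\subsection{Quaternionic forms}
Let $D=\Q\oplus\Q i\oplus\Q j\oplus\Q k$ be Hamilton's quaternion algebra, with norm $N$, standard inner product $\langle\,,\rangle$ and Hurwitz order $\OO$. The complex scalars $I$ and $\zeta$ commute with $i,j,k$. We let $D\otimes\C\cong M_2(\C)$ act on $\C^2$.

The group $\Gamma=\OO[\frac12]^*$ acts by conjugation on the pure quaternions as the rotation group of the cube. The maximal ideal $\PP$ of $\OO_2$ consists of the quaternions with coordinates in $\Z_2$ of even sum. It is the dual lattice of $\OO_2$, and $\PP^2=2\OO_2$. Put $U^t=1+\PP^t$.

At $3$, reduction identifies $\Gamma/\langle-2\rangle$ with $(\OO/3\OO)^*\cong\GL_2(\F_3)$. The two faithful two-dimensional representations of this group are
\[
\kappa(\gamma)=\gamma/(\sqrt{-2})^{\ord_2N\gamma}\qquad(\gamma\in\Gamma)
\]
for the two choices of $\sqrt{-2}$. We choose the one whose dual occurs in $\pi_3$. At $5$ we let $\OO$ act on row vectors $v\in\F_5^2$ by
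\[
i=\smat01{-1}0,\qquad j=\smat0220,\qquad k=\smat200{-2}.
\]

Since $\pi_2$ is supercuspidal, $g$ transfers to an automorphic representation $\Pi$ of $D^*$ that is trivial at infinity and has $\Pi_p=\pi_p$ for odd $p$ \cite[\S16]{JL}. Let $\tau$ be the dual of $\Pi_2$. The local transfer respects central characters and twists, and takes conductor $2^r$ to a representation trivial on $U^{r-1}$ but not on $U^{r-2}$ (\cite[\S56]{BH}, \cite{LR}). In particular $\Z_2^*$ acts on $\tau$ by $\varepsilon_2$, and there is an operator $S$ on $\tau$ with
\[
S^2=1,\qquad S\tau(x)=\psi(Nx)\tau(x)S.
\]

Let $\mathcal V$ be the space of functions $F:\F_5^2\to\tau\otimes\C^2$ with $F(tv)=\chi(t)F(v)$ for $t\in\F_5$, where $\chi(0)=0$. Elements $x\in\OO[\frac12]$ of norm prime to $3$ act on it by
\[
(xF)(v)=(\tau(x)\otimes\kappa(x))F(vx).
\]
For $p=5,7$ let $T_p$ be the sum of $p+1$ elements of $\OO$ of norm $p$ that are distinct modulo right multiplication by units.

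\begin{proposition}\label{prop:F}
There is a non-zero $F\in\mathcal V^\Gamma$ with $T_5F=a_5F$ and $T_7F=a_7F$.
\end{proposition}
\begin{proof}
The group $G=D_2^*\times\prod_{p>2}\OO_p^*$ acts on $\mathcal V$ through its components at $2$, $3$ and $5$. By Theorem~\ref{thm:newform} the space $(\Pi\otimes\mathcal V)^G$ is non-zero. A non-zero element is a $\mathcal V$-valued function $\Phi$ on the finite ideles of $D$, left invariant under $D^*$, with $\Phi(zu)=u^{-1}\Phi(z)$ for $u\in G$. As $\OO$ has class number one, $F=\Phi(1)$ is non-zero, and it is fixed by $D^*\cap G=\Gamma$.

Let $x_p$ be the idele equal to $x$ at $p$ and to $1$ elsewhere. Left invariance gives $\Phi(x_7)=xF$ when $Nx=7$, so $T_7F=a_7F$. In the same way $(T_5F)(v)$ is the value at $z=1$ of $\sum_x\Phi(zx_5)(vx)$. By equivariance it suffices to evaluate this sum at $v=(0,1)$, and we may use the local representatives $\smat5t01$ and $\smat1005$. The last one contributes zero. The others give the operator $U_5$ applied to $z\mapsto\Phi(z)(0,1)$, which is a new vector at $5$. Hence $T_5F=a_5F$.
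\end{proof}

In both cases below $\tau$ is induced from a subspace $L$ whose translates are permuted transitively by $\Gamma$, and the elements chosen in $T_p$ stabilise $L$. We then replace $F$ by its component in $L\otimes\C^2$. This is non-zero, has the same eigenvalues, and is fixed by the stabiliser of $L$ in $\Gamma$.

For $T_5$ we always use the elements $1+2u$ with $u\in\{\pm i,\pm j,\pm k\}$. They satisfy $\kappa(1+2u)=(1-u)/\sqrt{-2}$ and
\begin{equation}\label{eq:five}
\begin{aligned}
v(1\pm2i)&=(v_1\mp2v_2)(1,\pm2),&\qquad v(1+2k)&=2v_2(0,1),\\
v(1\pm2j)&=(v_1\mp v_2)(1,\mp1),& v(1-2k)&=2v_1(1,0).
\end{aligned}
\end{equation}

\subsection{Case $b$ odd}
Put $\omega=(-1+i+j+k)/2$.

\begin{lemma}\label{lem:odd}
We can take for $L$ a line on which $\omega$ acts trivially and on which $1\pm2i$, $1\pm2j$ and $1\pm2k$ act by $\pm\delta$, for some $\delta\in\{1,-1\}$.
\end{lemma}
\begin{proof}
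The characters of $U^3/U^5$ are $1+2x\mapsto(-1)^{\langle\xi,x\rangle}$ with $\xi\in\OO/2\OO$. Let $L_\xi$ be the corresponding eigenspaces in $\tau$. Since $\tau(5)=-1$, only the eight classes $\xi=(-1\pm i\pm j\pm k)/2$ occur, and $\Gamma$ permutes them transitively. The stabiliser of $L=L_\omega$ contains $\Q_2(\omega)^*U^3$, which has index $8$, so the two are equal. This group contains $U^2$. It acts on $L$ irreducibly, by Clifford's theorem, and through commuting operators. So $L$ is a line.

Twisting by $\psi\circ N$ adds $1$ to $\xi$, so both $S$ and $\tau(i-j)$ map $L$ to $L_{\omega^{-1}}$. The first commutes with $\tau(\omega)$ and the second inverts it. As $\omega^3=1$, it follows that $\omega$ acts trivially on $L$. The elements $1+2i$, $1+2j$, $1+2k$ are conjugate under $\omega$, so they act by the same scalar $\delta$. Finally $(1+2i)^2\in U^5$ and $(1+2i)(1-2i)=5$.
\end{proof}

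Put $F_1=F(1,0)$ and $F_2=F(0,1)$. Invariance under $\omega=\smat{-2}{-1}{-2}1$ gives
\[
F(1,1)=\omega F_1,\quad F(1,-2)=I\omega^2F_1,\quad F(1,-1)=-I\omega F_2,\quad F(1,2)=I\omega^2F_2.
\]
By \eqref{eq:five} the operator $\delta\sqrt{-2}\,T_5$ acts on the column $(F_1,F_2)$ by
\[
\begin{pmatrix}(1-I)(1-i)&-I(1+2j+k)\\1-2i-k&(I-1)(1+j)\end{pmatrix}.
\]
Squaring twice, we find
\[
T_5^2-I=\begin{pmatrix}I(2k-4i)&(1+I)(1-k)\\(1-I)(1+k)&I(4j-2k)\end{pmatrix},\qquad(T_5^2-I)^2=24.
\]
Thus $z=a_5^2$ satisfies $z-25/z=2I$. But \eqref{eq:a5} gives $z-25/z\equiv\pm8I\pmod\lambda$. So $l$ divides $6$ or $10$, a contradiction.

\subsection{Case $b$ even}
Put $w=i+j$ and $d=i-j$, and let $J_1=\smat0110$ and $J_2=\smat100{-1}$. For $T_7$ we use the eight elements $x_s=1+s_1i+s_2j+2s_3k$ with $s_1,s_2,s_3\in\{\pm1\}$.

\begin{lemma}\label{lem:even}
We can take for $L$ a plane, stable under $S$, on which $w$ acts as a scalar. In a suitable basis of $L$, and with signs $\delta_1,\delta_2$ independent of $s$,
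\begin{gather*}
\tau(1\pm2i)=\tau(1\pm2j)=\zeta^{\pm1}J_1,\qquad\tau(1\pm2k)=J_2,\\
\tau(x_s)=\delta_1\zeta^{-s_1}\ \text{ if }s_1=s_2,\qquad\tau(x_s)=\delta_2s_1s_3S\ \text{ if }s_1=-s_2.
\end{gather*}
\end{lemma}
\begin{proof}
The characters of $U^4/U^8$ are $1+4x\mapsto I^{\langle\xi,x\rangle}$ with $\xi\in\PP/4\PP$. Let $L_\xi$ be a non-zero eigenspace in $\tau$, and note that $SL_\xi=L_{\xi+4}$. Since $\tau$ is trivial on $\Z_2^*$ and non-trivial on $U^7$, the real part of $\xi$ is divisible by $4$ and exactly two of its coordinates are odd. After conjugating by $\Gamma$ and possibly adding $4$, we have $\xi=w$ or $\xi=w+2k$.

The $\Gamma$-conjugates of $\xi$ and $\xi+4$ give $24$ characters occurring in $\tau$. The group $\Q_2(\xi)^*U^4$ fixes $\xi$ and has index $192/8=24$. As before it follows that no other characters occur and that $L_\xi$ is a line. We take $L=L_\xi\oplus L_{\xi+4}$.

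Suppose that $\xi=w+2k$. Then $w$ swaps the two lines. The element $1+w$ preserves them and commutes with $w$, so it is a scalar on $L$. But it anticommutes with $S$, since $\psi(3)=-1$. Therefore $\xi=w$.

Now $w$ preserves both lines and commutes with $S$, so it is a scalar on $L$. Hence conjugation by $w$, which swaps $i$ and $j$ and negates $k$, does not change the action of an element on $L$. For $x=1+t_1w+t_2d+2t_3k$ with $t_1,t_2,t_3\in\Z$ we have
\[
xwx^{-1}=w+4(t_2k-t_3d)x^{-1}.
\]
So $\tau(x)$ is diagonal if $t_2$ is even and antidiagonal if $t_2$ is odd. Also $\tau(\bar x)=\tau(x)^{-1}$.

The square of $1+2i$ is $1+4(i-1)$, which acts by $I$. We can thus scale the basis so that $\tau(1+2i)=\zeta J_1$. Next, $\tau(1+2k)=\tau(1-2k)$ is a diagonal involution that anticommutes with $S$. It equals $J_2$ after ordering the basis.

The element $x=1+w+2k$ is diagonal and commutes with $S$, so it is a scalar. Since $x^2(1+2i)(1+2j)=-29-8(w+2k)$ acts trivially, this scalar is $\pm\zeta^{-1}$. Finally $\tau(1+d+2k)=\tau(1-d-2k)$ is an antidiagonal involution commuting with $S$, so it is $\pm S$. Conjugation by $1+w$ takes $1+d+2k$ to $1+d-2k$ and $S$ to $-S$. The remaining values follow by inversion and conjugation by $w$.
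\end{proof}

Invariance under $w$ says that $F(vw)=WF(v)$ for a scalar multiple $W$ of $w$. Since $W^2=\chi(-2)=-I$, we have
\[
W=\tfrac12\eta(1+I)(i+j),\qquad\eta\in\{1,-1\}.
\]
Now put $F_1=F(1,0)$, $F_2=F(1,1)$ and $F_3=F(1,-1)$. The other values are
\[
F(0,1)=IWF_1,\qquad F(1,-2)=WF_2,\qquad F(1,2)=-WF_3.
\]
The $3\times3$ matrices over $D\otimes\C$ below act on the column $(F_1,F_2,F_3)$. Their traces and characteristic polynomials are those of the corresponding complex $6\times6$ matrices.

\subsubsection*{The operator $T_5$}
By \eqref{eq:five} and Lemma~\ref{lem:even} we have $\sqrt{-2}\,T_5=J_2\otimes X+\zeta^{-1}J_1\otimes Y$. Here $X$ is the first column and $Y$ the last two columns, each filled out with zeros, of
\[
Z=\begin{pmatrix}
I(1+k)&1+j+(1+i)W&I(1-j)-I(1-i)W\\
I(1+k)-(1-k)W&I(1+j)-I(1+i)W&I(1-i)W\\
I(1+k)+(1-k)W&-(1+i)W&-1+j-(1-i)W
\end{pmatrix}.
\]
On the two eigenspaces of $J_2J_1$ the operator $-2T_5^2$ is the product of $X-\zeta Y$ and $X+\zeta Y$, in one order or the other. So $a_5^2$ is an eigenvalue of
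\[
V=-\tfrac12(X-\zeta Y)(X+\zeta Y).
\]
Multiplying out, we find $ZZ^*=10$, so that $V/5$ is unitary, and the following traces.
\[
\begin{array}{c|ccc}
\eta&\operatorname{tr}V&\operatorname{tr}V^2&\operatorname{tr}V^3\\\hline
1&-2I&-50+24I&288-142I\\
-1&-2I&46-8I&-96-46I
\end{array}
\]
Newton's identities give the elementary symmetric functions $e_1,e_2,e_3$ of the eigenvalues. Unitarity gives $25^te_{6-t}=e_6\bar e_t$, which determines the others because $e_3\ne0$. The characteristic polynomials $Q_\eta$ of $V$ are therefore
\begin{align*}
Q_1(z)={}&z^6+2Iz^5+(23-12I)z^4-(72-96I)z^3\\
&+(127-636I)z^2-(1200-350I)z-(4375+15000I),\\
Q_{-1}(z)={}&z^6+2Iz^5-(25-4I)z^4+(24-32I)z^3\\
&+(79+628I)z^2-(1200-350I)z-(4375+15000I).
\end{align*}
At the four points in \eqref{eq:a5} the values of $(3+4I)Q_\eta(z)/z^3$ are as follows.
\[
\begin{array}{c|cccc}
\eta&z=3+4I&-3-4I&3-4I&-3+4I\\\hline
1&-8\cdot197&24&600&-1000\\
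-1&-8\cdot109&40\cdot23&-1000&200\cdot11
\end{array}
\]
One of these is divisible by $l$, so
\begin{equation}\label{eq:left}
l\in\{11,23,109,197\}.
\end{equation}

\subsubsection*{The operator $T_7$}
We have
\[
\kappa(x_s)=-\tfrac12(1+s_1i+s_2j-s_3k),\qquad x_s\equiv\begin{pmatrix}1-s_3&s_1+2s_2\\2s_2-s_1&1+s_3\end{pmatrix}\pmod5.
\]
Write $\sqrt2=\zeta+\zeta^{-1}$. By Lemma~\ref{lem:even} the operator $-\delta_1\zeta^{-1}T_7$ acts on the two eigenspaces of $S$ by the Hermitian matrices $H$ with $e=\pm1/\sqrt2$ and
\begin{align*}
H_{11}&=-\eta\bigl(1+I(1+2e)i\bigr),\\
H_{12}&=\tfrac12I(1-i-j+k)+\eta eI(j-k),\\
H_{13}&=\tfrac12(1+i+j+k)+\eta eI(j+k),\\
H_{22}&=-1+e+eI\bigl(j+(\eta-1)(i+k)\bigr),\\
H_{23}&=-\tfrac12\eta(1+I)(1+j),\\
H_{33}&=-e+I(i+j-k)+eI\bigl(j+(\eta-1)(i-k)\bigr).
\end{align*}
To find the characteristic polynomial, take $e=\eta/\sqrt2$ and let $j$ and $k$ act on $\C^2$ by $\smat I00{-I}$ and $\smat01{-1}0$. Use the six coordinates of $(1-i)F_1/\sqrt2$, $F_2$ and $-\zeta(1+j)F_3/\sqrt2$, in the order $1,3,6,2,4,5$. Then $H$ becomes $\smat{\Delta_1}{C}{C^*}{\Delta_2}$, where
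\begin{gather*}
\Delta_1=\diag(-\eta,-1,1),\qquad\Delta_2=\diag(-\eta,-1+\eta\sqrt2,-1-\eta\sqrt2),\\
C=\begin{pmatrix}\sqrt2+\eta&\zeta-I&\zeta^3-I\\\zeta-I&(1-\eta)\zeta^3&\eta\\-1-\zeta&\eta&(\sqrt2+1-\eta)\zeta\end{pmatrix}.
\end{gather*}
Expanding the determinant gives the characteristic polynomials
\begin{align*}
P_1(t)&=t^6+4t^5-12t^4-44t^3+24t^2+64t+8,\\
P_{-1}(t)&=t^6-28t^4-4t^3+136t^2-144t+40.
\end{align*}
The other sign of $e$ gives a Galois conjugate matrix, hence the same polynomials. So $-\delta_1\zeta^{-1}a_7$ is a root of $P_\eta$. By \eqref{eq:left} we have $l\ne7$, and \eqref{eq:a7} shows that $l$ divides one of the following values of $P_\eta(t)$.
\[
\begin{array}{c|ccccccc}
\eta&t=-8&-4&-2&0&2&4&8\\\hline
1&360\cdot293&-120&72&8&-120&72\cdot41&24\cdot97\cdot139\\
-1&200\cdot797&-24&40\cdot13&40&-120&-8\cdot211&9000\cdot17
\end{array}
\]
None of them is divisible by a prime in \eqref{eq:left}. This contradiction completes the proof of Theorem~\ref{thm:main}. \qed

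\begin{remark}
The calculation has two built-in checks. The invertible operator $T_5$ commutes with $T_7$ and swaps the eigenspaces of $S$, so $\sqrt2$ must cancel from $P_\eta$. Also $\det V=5^6e_3/\bar e_3$ must be an algebraic integer, which strongly restricts the argument of $e_3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BPS} M.~A. Bennett, V.~Patel and S.~Siksek, \emph{Superelliptic equations arising from sums of consecutive powers}, Acta Arith. \textbf{172} (2016).

\bibitem{BH} C.~J. Bushnell and G.~Henniart, \emph{The local Langlands conjecture for $\GL(2)$}, Grundlehren Math. Wiss. 335, Springer, 2006.

\bibitem{Carayol} H.~Carayol, \emph{Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986).

\bibitem{Dembele} L.~Demb\'el\'e, \emph{Quaternionic Manin symbols, Brandt matrices, and Hilbert modular forms}, Math. Comp. \textbf{76} (2007).

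\bibitem{ES} J.~S. Ellenberg and C.~Skinner, \emph{On the modularity of $\Q$-curves}, Duke Math. J. \textbf{109} (2001).

\bibitem{FLR} J.~Fern\'andez, J.-C. Lario and A.~Rio, \emph{Octahedral Galois representations arising from $\Q$-curves of degree $2$}, Canad. J. Math. \textbf{54} (2002).

\bibitem{JL} H.~Jacquet and R.~P. Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem{KW} C.~Khare and J.-P. Wintenberger, \emph{Serre's modularity conjecture I, II}, Invent. Math. \textbf{178} (2009).

\bibitem{Kraus} A.~Kraus, \emph{Sur l'\'equation $a^3+b^3=c^p$}, Experiment. Math. \textbf{7} (1998).

\bibitem{vL} J.~M. van Langen, \emph{On the sum of fourth powers in arithmetic progression}, arXiv:1907.12351.

\bibitem{LR} J.~Lansky and A.~Raghuram, \emph{On the correspondence of representations between $\GL(n)$ and division algebras}, Proc. Amer. Math. Soc. \textbf{131} (2003).

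\bibitem{Ribet} K.~A. Ribet, \emph{Abelian varieties over $\Q$ and modular forms}, in Modular curves and abelian varieties, Progr. Math. 224, Birkh\"auser, 2004.

\bibitem{Serre} J.-P. Serre, \emph{Sur les repr\'esentations modulaires de degr\'e $2$ de $\mathrm{Gal}(\overline\Q/\Q)$}, Duke Math. J. \textbf{54} (1987).

\bibitem{Weinstein} J.~Weinstein, \emph{Hilbert modular forms with prescribed ramification}, arXiv:0801.4416.

\bibitem{Zhang} Z.~Zhang, \emph{On the Diophantine equation $(x-1)^k+x^k+(x+1)^k=y^n$}, Publ. Math. Debrecen \textbf{85} (2014).

\bibitem{Zhang2} Z.~Zhang, \emph{On the Diophantine equation $(x-d)^4+x^4+(x+d)^4=y^n$}, Int. J. Number Theory \textbf{13} (2017).

\end{thebibliography}

\end{document}
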